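\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\txtd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of synchronization by noise for stochastic
differential equations driven by fractional Brownian motion}
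\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Blessing Neam\c{t}u and Ghani
Varzaneh on weak synchronization for stochastic differential equations (SDEs)
with additive fractional Brownian motion (fbm) of any Hurst index $H\in(0,1)$.
A counting argument shows that under strong noise all trajectories spend a
uniformly small fraction of their time in a given ball. Gr\"onwall's
inequality and Birkhoff's theorem for the noise then finish the proof.
Lyapunov exponents, stable manifolds and density estimates are not used. The
argument also gives exponential decay of the global Lipschitz constant of the
flow, and it allows degenerate noise and non-Lipschitz drifts.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof that strong noise
synchronizes the solutions of
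\begin{align}\label{sde}
\begin{cases}
\txtd Y_t=F(Y_t)\,\txtd t+\sigma\,\txtd B^H_t,\\
Y_0=x\in\R^d.
\end{cases}
\end{align}
Here $B^H$ is an fbm in $\R^d$ with Hurst index $H\in(0,1)$ and $\sigma$ is a
$d\times d$ matrix. The drift $F$ expands distances at rate at most $C_3$
everywhere, and contracts them at rate $C_4$ outside a ball of radius $R$, see
Assumption~\ref{ass}.

Since \eqref{sde} is not Markovian for $H\neq\frac12$, an invariant measure
$\mu$ is a joint law of the state and of the past of the noise \cite{Hai05}.
Conditioning on the noise $\omega$ gives random probability measures
$\mu_\omega$ on $\R^d$, whose average is denoted by $\pi$. The following
notion is due to Blessing Neam\c{t}u and Ghani Varzaneh
\cite[Definitions 1.1 and 4.16]{BG26}.

\begin{definition}\label{def:sync}
\emph{Weak synchronization} holds for $\mu$ if $\mu_\omega$ is almost surely
a Dirac measure $\delta_{b(\omega)}$.
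\end{definition}

\paragraph{Main result}
The main theorem of \cite{BG26} comes in two forms: a statement for large
noise \cite[Theorem 1.2]{BG26} and a criterion in terms of $\pi$
\cite[Theorem 4.26]{BG26}. We prove both, under weaker hypotheses. Write
$\Phi^T_\omega$ for the solution map of \eqref{sde} at time $T$.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and let $F$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[1)] For each $\lambda\in(0,C_4)$ there is $\kappa>0$ such that, for
every matrix $\sigma$ with $\|\sigma\|\ge\kappa$,
\begin{align}\label{decay}
\limsup_{T\to\infty}\frac1T\log\Lip(\Phi^T_\omega)\le-\lambda
\qquad\P\text{-a.s.},
\end{align}
and weak synchronization holds for every invariant measure.
\item[2)] Let $\sigma$ be arbitrary. Let $\mu$ be an invariant measure and
$C\ge0$ a constant with $\diam\supp\mu_\omega\le C$ almost surely. If
\begin{align}\label{criterion}
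\pi\bigl(\{|x|\le R+C\}\bigr)<\frac{C_4}{C_3+C_4},
\end{align}
then weak synchronization holds for $\mu$.
\end{enumerate}
\end{theorem}

In \cite[Section 5]{BG26} the large noise statement is obtained for drifts
with a bounded derivative satisfying a H\"older condition, and for invertible
$\sigma$ with a prescribed bound on $\|\sigma\|\|\sigma^{-1}\|$. Part 1) needs
none of these restrictions. Part 2) is \cite[Theorem 4.26]{BG26} with the same
threshold, but without the hypothesis that $\mu_\omega$ has finite support.

The proof in \cite{BG26}, which is the only earlier one known to us, proceeds
as follows. Gaussian bounds on the stationary density \cite{LPS23,BG25} show
that $\pi$ gives little mass to a fixed ball and that the top Lyapunov
exponent is negative. A stable manifold theorem and an adaptation of an
argument of Le Jan \cite{LeJ87} then show that $\mu_\omega$ consists of
finitely many atoms. Finally, the atoms are shown to coincide.

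We replace the density bounds, the Lyapunov exponent and the atomicity by one
observation. Fix a ball and an integer $n$. If $\sigma$ is large, there is a
time step $h$ which is long enough for the noise to carry a point out of the
ball, yet so short that the drift has almost no effect during $n$ steps. Hence
a visit to the ball at time $t$ typically rules out visits at the times
$t+h,\dots,t+nh$. The set of typical visiting times thus has $n+1$ disjoint
translates, so its density is at most $1/(n+1)$. What is typical is decided by
the noise alone. The bound therefore holds for all trajectories at once, and
the ergodic theorem is needed only for the Wiener shift.

\paragraph{Literature}
General criteria for synchronization by white noise were given by Flandoli,
Gess and Scheutzow \cite{FGS17a}. Their work on order-preserving systems
\cite{FGS17b} covers fbm in dimension one. For Brownian noise of high
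intensity and drifts that contract outside a compact set, Monmarch\'e
\cite{Mon23} proved Wasserstein contraction by running two solutions with the
same noise. His proof relies on the generator of the diffusion. For fbm, this
synchronous coupling was used by Panloup and Richard \cite{PR20} when there is
no expansion, and by Li and Sieber \cite{LS22} when the expansion rate is
small. The latter use a control argument to move solutions out of the ball and
obtain geometric ergodicity. Apart from \cite{BG25,BG26}, these are the works
closest to ours.

Several ingredients below are borrowed. Weighing the time spent in the
expanding region against the time spent in the contracting region by
Birkhoff's theorem is the strategy of \cite{BG25} and
\cite[Subsection 4.2]{BG26}. In particular, Lemma~\ref{lem:gronwall} and the
proof of part 2) are a shortened form of the last step of \cite{BG26}.
Lemma~\ref{lem:diam} is the stationarity argument of
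\cite[Lemma 4.10]{BG26}. That contraction on average forces a random system to
forget its initial state is classical \cite{Elt90,DF99}, and counting disjoint
translates is familiar from Poincar\'e's recurrence theorem. Our contribution
is the uniform occupation bound of Subsection~\ref{sec:occ}, together with the
observation that it makes the remaining machinery unnecessary.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and records Gr\"onwall's estimate.
Section~\ref{sec:measures} contains two short lemmas on the measures
$\mu_\omega$. Theorem~\ref{main} is proved in Section~\ref{sec:sync}.
Section~\ref{sec:appl} collects consequences and an example, and
Section~\ref{sec:outlook} comments on the scope of the method. No result of
\cite{BG25,BG26} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $D_r:=\{x\in\R^d:|x|\le r\}$. The operator norm is $\|\cdot\|$,
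Lebesgue measure on $\R$ is $\Leb$, the indicator of a set $E$ is $\chi_E$,
and $\Lip(f):=\sup_{x\ne y}|f(x)-f(y)|/|x-y|$.

\subsection{Fractional Brownian motion}
We use the same model of the noise as \cite{Hai05,BG26}. Let
$(\Omega,\mathcal F,\P)$ be the path space of a two-sided Brownian motion in
$\R^d$, with the shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The past of
$\omega$ is $\omega^-:=\omega|_{(-\infty,0]}$. The fbm $B^H(\omega)$ is given
by the Mandelbrot--van Ness formula, and $\Omega$ is restricted to a
shift-invariant set of full measure on which this formula is defined pathwise.
Only the following standard facts are needed.
\begin{enumerate}
\item[(N1)] The flow $\theta$ is measurable, preserves $\P$ and is ergodic.
By Birkhoff's theorem, for each $E\in\mathcal F$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\chi_E(\theta_t\omega)\,\txtd t=\P(E)
\qquad\P\text{-a.s.}
\]
\item[(N2)] The paths of $B^H$ are continuous and
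$B^H_{t+s}(\omega)=B^H_t(\omega)+B^H_s(\theta_t\omega)$ for $s,t\in\R$. For
$t\le0$, $B^H_t(\omega)$ is a function of $\omega^-$.
\item[(N3)] $B^H$ is a centered Gaussian process with independent,
identically distributed coordinates, so its law is invariant under orthogonal
maps. For $h>0$, the processes $(B^H_{hu})_{u\geq0}$ and
$(h^HB^H_u)_{u\geq0}$ have the same law.
\end{enumerate}

\subsection{SDEs driven by fractional Brownian motion}
The following assumption is in force throughout. It is a part of
\cite[Assumptions 2.20 and 4.12]{BG26}, and we keep the numbering of the
constants used there.

\begin{assumption}\label{ass}
The map $F:\R^d\to\R^d$ is continuous and there are $R,C_3,C_4>0$ with
\begin{align*}
\langle F(x)-F(y),x-y\rangle\le
\begin{cases}
C_3|x-y|^2&\text{for all }x,y\in\R^d,\\
-C_4|x-y|^2&\text{if }|x|,|y|\ge R.
\end{cases}
\end{align*}
\end{assumption}

For fixed $\omega$, the function $U=Y-\sigma B^H$ has to solve the ordinary
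differential equation $\dot U_t=F(U_t+\sigma B^H_t)$. Peano's theorem gives a
local solution. The first inequality in Assumption~\ref{ass} gives forward
uniqueness, and it excludes blow-up because
$\langle\dot U_t,U_t\rangle\le C_3|U_t|^2+|F(\sigma B^H_t)||U_t|$. So there is
a unique global solution
\begin{align}\label{flow}
\Phi^t_\omega(x)=x+\sigma B^H_t(\omega)
+\int_0^tF(\Phi^s_\omega(x))\,\txtd s,\qquad t\ge0.
\end{align}
By uniqueness, it depends continuously on $x$ and on $B^H|_{[0,t]}$. By
uniqueness and (N2), it has the cocycle property
$\Phi^{t+s}_\omega=\Phi^s_{\theta_t\omega}\circ\Phi^t_\omega$.

\begin{lemma}\label{lem:gronwall}
For $\omega\in\Omega$, $x,y\in\R^d$ and $T>0$, let
\[
J_T(\omega,x,y):=\{t\in[0,T]:\Phi^t_\omega(x)\in D_R
\text{ or }\Phi^t_\omega(y)\in D_R\}.
\]
Then
\[
|\Phi^T_\omega(x)-\Phi^T_\omega(y)|\le|x-y|
\exp\bigl(-C_4T+(C_3+C_4)\Leb(J_T(\omega,x,y))\bigr).
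\]
\end{lemma}

\begin{proof}
The noise cancels in $\Delta_t:=\Phi^t_\omega(x)-\Phi^t_\omega(y)$, so
$\Delta$ is continuously differentiable. On $[0,T]$, Assumption~\ref{ass}
gives
$\frac{\txtd}{\txtd t}|\Delta_t|^2\le
2\bigl(-C_4+(C_3+C_4)\chi_{J_T}(t)\bigr)|\Delta_t|^2$.
Apply Gr\"onwall's inequality.
\end{proof}

\section{Random invariant measures}\label{sec:measures}

Let $\mu$ be a joint law of a point in $\R^d$ and a past $\omega^-$, whose
second marginal is the Wiener measure. We denote by
$\mu_\omega=\mu_{\omega^-}$ the conditional law of the point given $\omega^-$,
and by $\pi=\E\mu_\omega$ the first marginal. The next definition restates the
one in \cite{Hai05} and \cite[Definition 2.12]{BG26}.

\begin{definition}\label{def:inv}
Let $(X,\omega)$ have the law $\mu_\omega(\txtd x)\,\P(\txtd\omega)$. The
measure $\mu$ is \emph{invariant} if $(\Phi^t_\omega(X),(\theta_t\omega)^-)$
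has the law $\mu$ for every $t\ge0$.
\end{definition}

Under the standing assumptions of \cite{BG26} there is exactly one invariant
measure, by \cite{Hai05}, and this is the measure considered there. Our
arguments apply to any invariant measure and do not use this fact.

\begin{lemma}\label{lem:inv}
If $\mu$ is invariant and $t\ge0$, then
$(\Phi^t_\omega)_*\mu_\omega=\mu_{\theta_t\omega}$ almost surely.
\end{lemma}

\begin{proof}
The measure $(\Phi^t_\omega)_*\mu_\omega$ is the conditional law of
$\Phi^t_\omega(X)$ given $\omega$. It depends only on $\omega^-$ and
$B^H(\omega)|_{[0,t]}$, and both are functions of $(\theta_t\omega)^-$ by
(N2). Hence it is also the conditional law given $(\theta_t\omega)^-$. By
invariance, the latter is $\mu_{\theta_t\omega}$.
\end{proof}

\begin{lemma}\label{lem:diam}
Let $\mu$ be invariant and $c\ge0$. Suppose that, almost surely,
\[
\limsup_{T\to\infty}|\Phi^T_\omega(x)-\Phi^T_\omega(y)|\le c
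\qquad\text{for all }x,y\in\supp\mu_\omega.
\]
Then $\diam\supp\mu_\omega\le c$ almost surely. In particular, weak
synchronization holds if $c=0$.
\end{lemma}

\begin{proof}
Put $\psi(x,y):=\min\{1,(|x-y|-c)^+\}$. Since $\theta_m$ preserves $\P$,
Lemma~\ref{lem:inv} gives, for all $m\in\N$,
\[
\E\iint\psi(x,y)\,\mu_\omega(\txtd x)\mu_\omega(\txtd y)
=\E\iint\psi\bigl(\Phi^m_\omega(x),\Phi^m_\omega(y)\bigr)\,
\mu_\omega(\txtd x)\mu_\omega(\txtd y).
\]
The right-hand side tends to $0$ by dominated convergence. So, almost surely,
the continuous function $\psi$ vanishes on
$\supp\mu_\omega\times\supp\mu_\omega$. If $c=0$, this means
$\mu_\omega=\delta_{b(\omega)}$, where
$b(\omega)=\int x\,\mu_\omega(\txtd x)$ is a measurable function of
$\omega^-$.
\end{proof}

\section{Synchronization by noise}\label{sec:sync}

\subsection{Time spent in a ball}\label{sec:occ}
We first show that strong noise is likely to move a whole ball off itself at
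$n$ equally spaced times.

\begin{lemma}\label{lem:escape}
Let $r>0$ and $n\in\N$. There is $\kappa(r,n)>0$, depending also on $F$, $H$
and $d$, with the following property. If $\|\sigma\|\ge\kappa(r,n)$, then
there are $h>0$ and an event $G$ with $\P(G)\ge1-\frac1n$ such that
\[
\Phi^{kh}_\omega(x)\notin D_r
\qquad\text{for all }\omega\in G,\ x\in D_r,\ k=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Let $v$ be a unit vector. The paths of $B^H$ are continuous and
$\langle v,B^H_k\rangle\ne0$ almost surely for $k\geq1$. Hence there is
$K\ge1$ with
\begin{align}\label{K}
\P\Bigl(\max_{0\le u\le n}|B^H_u|\le K,\ \
\min_{1\le k\le n}|\langle v,B^H_k\rangle|\ge\frac1K\Bigr)\ge1-\frac1n.
\end{align}
By (N3), the same $K$ works for all unit vectors $v$. Set
\[
L:=(2r+2)K^2,\qquad M:=\max_{|z|\le r+L+1}|F(z)|,\qquad
\kappa(r,n):=(2r+2)K(nM+1)^H.
\]
Given $\|\sigma\|\ge\kappa(r,n)$, define $h$ by $\|\sigma\|h^H=(2r+2)K$. Then
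$h\le(nM+1)^{-1}$, so $nhM<1$. Let
\[
G:=\Bigl\{\max_{0\le t\le nh}|\sigma B^H_t|\le L,\ \
\min_{1\le k\le n}|\sigma B^H_{kh}|\ge2r+2\Bigr\}.
\]
If $v$ is a unit eigenvector of $\sigma^\top\sigma$ for its largest
eigenvalue, then
$\|\sigma\||\langle v,z\rangle|\le|\sigma z|\le\|\sigma\||z|$ for all $z$.
Thus \eqref{K} and self-similarity give $\P(G)\ge1-\frac1n$.

Now let $\omega\in G$ and $x\in D_r$, and let $I_t$ be the integral in
\eqref{flow}. Suppose that $|I_t|$ reaches $1$ for the first time at some
$t\le nh$. Then $|\Phi^s_\omega(x)|\le r+L+1$ for $s\le t$, which gives the
contradiction $1=|I_t|\le nhM<1$. So $|I_t|<1$ on $[0,nh]$, and
$|\Phi^{kh}_\omega(x)|\ge(2r+2)-r-1>r$ for $k=1,\dots,n$.
\end{proof}

\begin{proposition}\label{prop:occ}
Let $\tau^r_T(\omega,x):=\Leb\{t\in[0,T]:\Phi^t_\omega(x)\in D_r\}$. If
$\|\sigma\|\ge\kappa(r,n)$, then
\[
\limsup_{T\to\infty}\frac1T\sup_{x\in\R^d}\tau^r_T(\omega,x)\le\frac2n
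\qquad\P\text{-a.s.}
\]
\end{proposition}

\begin{proof}
Take $h$ and $G$ from Lemma~\ref{lem:escape}. Fix $\omega$, $x$ and $T$, and
let
\[
S:=\{t\in[0,T]:\Phi^t_\omega(x)\in D_r\text{ and }\theta_t\omega\in G\}.
\]
If $t\in S$ and $1\le k\le n$, then
$\Phi^{t+kh}_\omega(x)=\Phi^{kh}_{\theta_t\omega}(\Phi^t_\omega(x))\notin D_r$,
so $t+kh\notin S$. Therefore $S,S+h,\dots,S+nh$ are pairwise disjoint subsets
of $[0,T+nh]$, and $(n+1)\Leb(S)\le T+nh$. Adding the times at which
$\theta_t\omega\notin G$, we obtain
\begin{align}\label{occ}
\tau^r_T(\omega,x)\le\frac Tn+h
+\int_0^T\chi_{\Omega\setminus G}(\theta_t\omega)\,\txtd t.
\end{align}
The right-hand side does not depend on $x$, and the claim follows from (N1).
\end{proof}

\subsection{Weak synchronization}

\begin{proof}[Proof of Theorem~\ref{main}, part 1)]
Choose $n$ with $4(C_3+C_4)/n\le C_4-\lambda$ and put $\kappa:=\kappa(R,n)$.
For all $x,y\in\R^d$ we have
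$\Leb(J_T(\omega,x,y))\le2\sup_z\tau^R_T(\omega,z)$. Hence
Lemma~\ref{lem:gronwall} and Proposition~\ref{prop:occ} give, almost surely,
\[
\limsup_{T\to\infty}\frac1T\log\Lip(\Phi^T_\omega)
\le-C_4+\frac{4(C_3+C_4)}{n}\le-\lambda.
\]
This is \eqref{decay}. Lemma~\ref{lem:diam} with $c=0$ now applies to every
invariant measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2)]
Let $E:=\{\omega:\mu_\omega(D_{R+C})=1\}$. Then $\P(E)\le\pi(D_{R+C})$. By
Lemma~\ref{lem:inv} and Fubini's theorem, for almost every $\omega$ we have
\[
(\Phi^t_\omega)_*\mu_\omega=\mu_{\theta_t\omega}
\quad\text{and}\quad\diam\supp\mu_{\theta_t\omega}\le C
\qquad\text{for almost every }t\ge0.
\]
Fix such $\omega$ and $t$, and let $x,y\in\supp\mu_\omega$. Since
$\Phi^t_\omega$ is continuous, both $\Phi^t_\omega(x)$ and $\Phi^t_\omega(y)$
belong to $\supp\mu_{\theta_t\omega}$. If one of them lies in $D_R$, then this
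support is contained in $D_{R+C}$, that is, $\theta_t\omega\in E$.
Consequently,
\[
\Leb(J_T(\omega,x,y))\le\int_0^T\chi_E(\theta_t\omega)\,\txtd t.
\]
By Lemma~\ref{lem:gronwall}, (N1) and \eqref{criterion}, almost surely and for
all $x,y\in\supp\mu_\omega$,
\[
\limsup_{T\to\infty}\frac1T\log|\Phi^T_\omega(x)-\Phi^T_\omega(y)|
\le-C_4+(C_3+C_4)\,\pi(D_{R+C})<0.
\]
Lemma~\ref{lem:diam} with $c=0$ completes the proof.
\end{proof}

\begin{remark}\label{rem:diam}
In \cite{BG26} it is also assumed that
$\langle F(x)-F(y),x-y\rangle\le C_1-C_2|x-y|^2$ for some $C_1,C_2>0$. In that
case the diameter bound in part 2) is automatic. Indeed, the difference of two
solutions satisfies
$\frac{\txtd}{\txtd t}|\Delta_t|^2\le2C_1-2C_2|\Delta_t|^2$, so
Lemma~\ref{lem:diam} applies with $c=\sqrt{C_1/C_2}$. For any
$C\ge\sqrt{C_1/C_2}$, condition \eqref{criterion} alone therefore implies weak
synchronization. This proves \cite[Corollary 5.3]{BG26} without its hypothesis
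on the top Lyapunov exponent.
\end{remark}

\section{Applications}\label{sec:appl}

The two assertions of \cite[Proposition 5.2]{BG26}, which were the input of
the original proof, now come as consequences.

\begin{corollary}
\begin{enumerate}
\item[1)] If $\|\sigma\|\ge\kappa(r,n)$, then $\pi(D_r)\le2/n$ for every
invariant measure. In particular, for given $C$, condition \eqref{criterion}
holds once $\|\sigma\|$ is large.
\item[2)] If the flow is differentiable in $x$ and $\sigma$ is as in
Theorem~\ref{main}, part 1), then the top Lyapunov exponent is at most
$-\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Integrating \eqref{occ} against $\mu_\omega(\txtd x)\P(\txtd\omega)$ gives
$T\pi(D_r)\le2T/n+h$. Divide by $T$ and let $T\to\infty$. The second claim
follows from \eqref{decay} and
$\|\mathrm D_x\Phi^T_\omega\|\le\Lip(\Phi^T_\omega)$.
\end{proof}

We also obtain synchronization in the stronger sense of \cite{FGS17a}, namely
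a weak attractor consisting of one point. A non-empty random compact set
$\mathcal A$ is called invariant if, for each $t\geq0$,
$\Phi^t_\omega(\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ almost surely.

\begin{corollary}\label{cor:attr}
Let $\sigma$ be as in Theorem~\ref{main}, part 1), and let
$\mu_\omega=\delta_{b(\omega)}$ be the fibers of an invariant measure. Then,
for every compact set $Q\subset\R^d$,
\[
\sup_{x\in Q}|\Phi^T_{\theta_{-T}\omega}(x)-b(\omega)|\longrightarrow0
\qquad\text{in probability as }T\to\infty.
\]
Moreover, $\{b\}$ is the only invariant random compact set.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:inv}, for each $T$ we have
$\Phi^T_\omega(b(\omega))=b(\theta_T\omega)$ almost surely. So $\{b\}$ is
invariant, and any random compact set $\mathcal A$ satisfies
\[
\sup_{x\in\mathcal A(\omega)}|\Phi^T_\omega(x)-b(\theta_T\omega)|
\le\Lip(\Phi^T_\omega)\sup_{x\in\mathcal A(\omega)}|x-b(\omega)|
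\qquad\P\text{-a.s.}
\]
By \eqref{decay}, the left-hand side tends to $0$ in probability. Taking
$\mathcal A=Q$ and replacing $\omega$ by $\theta_{-T}\omega$ proves the first
claim. If $\mathcal A$ is invariant, the left-hand side has the same law as
$\sup_{x\in\mathcal A(\omega)}|x-b(\omega)|$ for every $T$. This quantity
therefore vanishes almost surely.
\end{proof}

For large noise, the pullback attractor of \cite[Theorem 3.7]{BG26} is thus a
single point, and $\supp\mu_\omega$ is the minimal weak point attractor. This
confirms the conjecture in \cite[Remark 4.8]{BG26} in that regime.

\begin{example}
The double-well drift $F(x)=x-|x|^2x$ satisfies
\[
\langle F(x)-F(y),x-y\rangle
=\Bigl(1-\frac{|x|^2+|y|^2}{2}\Bigr)|x-y|^2-\frac{(|x|^2-|y|^2)^2}{2}.
\]
So Assumption~\ref{ass} holds with $C_3=C_4=1$ and $R=\sqrt2$.
Theorem~\ref{main} applies for all $d$ and $H$, even if $\sigma$ has rank one.
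There is no need to modify $F$ at infinity as in \cite[Example 5.4]{BG26}.
\end{example}

\section{Conclusion and Outlook}\label{sec:outlook}

Weak synchronization for large fractional noise follows from a bound on
occupation times that is uniform in the initial datum. The rate in
\eqref{decay} can be taken arbitrarily close to $C_4$, and the drift
$F(x)=-C_4x$ shows that $C_4$ cannot be exceeded. Two limitations remain.
\begin{itemize}
\item (Size of the noise) The threshold in Lemma~\ref{lem:escape} is explicit
in terms of $K$ and $M$, but we do not claim that it is sharp. Some threshold
is necessary when degenerate matrices are allowed. For the double well in
dimension $d\ge2$, Vorkastner \cite{Vor18} showed that small Brownian noise of
rank one does not synchronize.
\item (Relaxing the criterion) Our method does not address the problem, raised
in \cite[Section 6]{BG26}, of removing condition \eqref{criterion} when only
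the negativity of the top Lyapunov exponent is known.
\end{itemize}

\end{document}
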